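# Corner cycles at infinity: K-theory of Wiener–Hopf algebras and the topology of horofunction compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wiener–Hopf C\*-algebra of a convex cone is known to have zero K-theory when the cone is polyhedral or symmetric. For an arbitrary proper cone, we identify its K-theory with the reduced K-theory of a horofunction compactification. It vanishes in dimension at most three, but every pair of countable abelian groups occurs in dimension four. We also settle, for arbitrary norms, the Kapovich–Leeb problem of comparing the horofunction compactification with the dual ball. A stratified homeomorphism exists exactly when every horofunction is a Busemann point. In general the compactification need not be contractible, even for a semialgebraic norm on $\mathbb R^3$.

## 1. Introduction

Let $B\subset V=\mathbb R^d$, $d\ge1$, be a convex body with $0$ in its interior. Its support function $h_B(u)=\max_{b\in B}\langle u,b\rangle$ is a possibly asymmetric norm with dual ball $B$. We study two objects attached to $B$.

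**The Wiener–Hopf algebra.** Put $P_B=\{(u,\tau):\tau\ge h_B(u)\}\subset\mathbb R^{d+1}$. Every *proper* cone (closed, convex, with interior, containing no line) in $\mathbb R^{d+1}$ is linearly isomorphic to some $P_B$. The algebra $\mathcal W(P)$ is the C\*-algebra generated by the compressions to $L^2(P)$ of convolutions by functions in $C_c(\mathbb R^{d+1})$. It contains the compact operators $\mathcal K$.

**The horofunction compactification.** For a function $h$ on $V$, put $(x\cdot h)(u)=h(x+u)-h(x)$. Let $X_B$ be the closure of the orbit $V\cdot h_B$ under locally uniform convergence. It is compact and metrizable. Its natural strata, called *parts*, are the classes of the relation "$h-h'$ is bounded".

### Previous results

Muhly and Renault [MR] gave a groupoid model for $\mathcal W(P)$. Alldridge and Johansen [AJ] computed index maps between its successive subquotients for a large class of cones. The groups $K_*(\mathcal W(P))$ were shown to vanish by Buyukliev for some polyhedral cones, by Alldridge [A] for all polyhedral cones, and by Sundar [Su] for symmetric cones. To our knowledge the general case was open, and no proper cone with nonzero K-theory was known.

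Kapovich and Leeb [KL, Question 6.18] asked whether, for a polyhedral norm, $X_B$ with its natural stratification is homeomorphic to $B$. Ji and Schilling [JS] proved this; see also [CKS]. The question for general norms was then answered positively in several cases:

- planar norms, and norms whose ball and dual ball are smooth [Sc];
- spectral norms of Euclidean Jordan algebras [LP];
- finite-dimensional JB\*-triples [CCL].

Walsh [W] determined the Busemann points of every norm and showed that other horofunctions can exist. To our knowledge it was open whether $X_B$ is always a closed ball.

### New results

**Theorem A.** For every $B$,
$$K_i(\mathcal W(P_B))\cong\widetilde K^{\,i+d}(X_B).$$
Moreover, the Fredholm index gives an exact sequence
$$0\to K_1(\mathcal W(P_B))\to K_1(\mathcal W(P_B)/\mathcal K)\to\mathbb Z\to0 .$$

A *face* is a nonempty convex extreme subset. Let $B^{(k)}$ be the union of the faces of $B$ of dimension at most $k$. With $\gamma$ the standard Gaussian measure on $V$, define
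$$m:X_B\to B,\qquad m(h)=\int\nabla h\,d\gamma .$$

**Theorem B.** The following are equivalent.

1. Every $B^{(k)}$ is closed.
2. Every element of $X_B$ is $x\cdot h_F$ for some $x\in V$ and some face $F$ of $B$.
3. The map $m$ is a homeomorphism carrying each part onto the relative interior of a face.
4. Some homeomorphism $X_B\to B$ carries each part onto the relative interior of a face.

When these hold, $\mathcal W(P_B)$ is KK-contractible.

By [W, Theorem 1.1], condition 2 says that every horofunction is a Busemann point. Condition 1 holds for polytopes, for strictly convex bodies, and for all $B$ when $d\le2$. It also holds for bases of symmetric cones, whose skeleta are described by upper bounds on ranks. Thus Theorem B contains the vanishing theorems above.

From now on $\mathsf H^*$ denotes either integral Čech cohomology or complex K-theory.

**Theorem C.**

1. Write $u=(\xi,\eta,\zeta)\in\mathbb R^3$, with Euclidean length $|u|$. The formula
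$$h_B(u)=6|u|+\max_{|s|\le1}\left(s\xi+\frac{\eta^2\sqrt{1-s^2}+\frac16\eta|\eta|s^3}{|u|}\right)\tag{1}$$
defines a symmetric semialgebraic norm, and
$$\check H^2(X_B;\mathbb Z)\cong\mathbb Z^2,\qquad K_0(\mathcal W(P_B))=0,\qquad K_1(\mathcal W(P_B))\cong\mathbb Z^2 .$$
2. Let $T$ be a nonempty compact connected metrizable space, and let $d\ge3$. There are convex bodies $B$ and $B'=-B'$ in $\mathbb R^d$ such that $X_B$ and $X_{B'}$ contain copies of $T$, and
$$\widetilde{\mathsf H}^j(X_B)\cong\widetilde{\mathsf H}^{j-2}(T),\qquad \widetilde{\mathsf H}^j(X_{B'})\cong\widetilde{\mathsf H}^{j-2}(T)^{\oplus2}\qquad\text{for all }j.$$

So the horofunction compactification of a three-dimensional normed space can be non-contractible, and it can be infinite-dimensional.

**Theorem D.** Let $n\ge4$. For any countable abelian groups $G_0,G_1$ there is a proper cone $P\subset\mathbb R^n$ with $K_i(\mathcal W(P))\cong G_i$. Hence every separable C\*-algebra satisfying the universal coefficient theorem (UCT) is KK-equivalent to such a $\mathcal W(P)$. For proper cones of dimension at most three, $\mathcal W(P)$ is KK-contractible.

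### Method

The computation in Section 6 resembles that of Carrillo Rouse and Lescure [CL] for manifolds with corners. They trivialize a K-theory class on the deeper corners and take suspended indices on the remaining faces. These indices form a *corner cycle*, whose class modulo boundaries is independent of the trivialization.

For polyhedral cones the corresponding face complex is acyclic [A]. We construct bodies $B$ for which $X_B$ has additional two-dimensional faces, invisible in $B$, that all share one boundary circle. A cohomology computation on these faces gives the nonzero groups (Section 6).

Theorem D was suggested by the realization theorem of Schick and Velásquez [SV] for conormal homology. We use Legendre transforms as in [W]. The map $m$ extends the classical Steiner point, and it replaces the toric moment map of [JS].

We use standard convex analysis [R, RW]. We also use that $\mathsf H^*$ is invariant under *relative homeomorphisms*: maps of compact metrizable pairs $(X,A)\to(X',A')$ that restrict to a bijection $X\setminus A\to X'\setminus A'$.

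## 2. The space $X_B$ and the map $m$

Every $h\in X_B$ is convex, vanishes at $0$, and has all its subgradients in $B$. Pointwise convergence of such functions is locally uniform.

Let $h^*$ be the Legendre transform of $h$, and let $C(h)\subset B$ be the closure of $\{h^*<\infty\}$. Let $L(h)$ be the linear space parallel to the affine hull of $C(h)$, and put $r(h)=\dim L(h)$. By [R, Theorem 13.3],
$$h_{C(h)}(u)=\lim_{t\to\infty}h(tu)/t.\tag{2}$$

**Lemma 2.1.** Let $h\in X_B$.

(a) The stabilizer of $h$ in $V$ is $L(h)^\perp$. Each set $\{r\le k\}$ is closed in $X_B$.

(b) The part of $h$ contains its orbit, and $C(\cdot)$ is constant on this part.

(c) We have $h_{\partial h(x)}\in X_B$ for every $x$. If $h_C\in X_B$ for a compact convex set $C$, then $h_G\in X_B$ for every face $G$ of $C$.

(d) Suppose $h=\lim x_k\cdot h_B$ with $|x_k|\to\infty$ and $x_k/|x_k|\to v$. Then all subgradients of $h$ lie in the proper face $\partial h_B(v)$.

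(e) The set $C(h)$ lies in the closure of $B^{(r(h))}$.

*Proof.* (a) We have $h(u)=\sup_{b\in C(h)}(\langle u,b\rangle-h^*(b))$. If $x\perp L(h)$, then $\langle x,\cdot\rangle$ is constant on $C(h)$, so $x\cdot h=h$.

Conversely, $x\cdot h=h$ gives $h(nx)=nh(x)$ for $n\in\mathbb Z$. By (2), $h_{C(h)}(x)+h_{C(h)}(-x)=0$, so $x\perp L(h)$.

Thus $r(h)\le k$ exactly when some $(d-k)$-dimensional subspace fixes $h$. This is a closed condition because the Grassmannian is compact.

(b) The first claim holds because $h$ is Lipschitz. The second follows from (2).

(c) For $t>0$, the dilation $f\mapsto tf(\cdot/t)$ sends $y\cdot h_B$ to $(ty)\cdot h_B$, so it preserves $X_B$. Apply it to $x\cdot h$ and let $t\to\infty$. The limit is the directional derivative of $h$ at $x$, which is $h_{\partial h(x)}$.

The sets $\partial h_C(x)$ are the exposed faces of $C$. Every face is reached by taking exposed faces finitely many times, which gives the second claim.

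(d) Put $F=\partial h_B(v)$. Fix $u,u'$ and choose $b_k\in\partial h_B(x_k+u')$. Then
$$h_B(x_k+u')-h_B(x_k+u)\le\langle b_k,u'-u\rangle .$$
The map $\partial h_B$ is homogeneous of degree zero and has closed graph, so all limit points of $(b_k)$ lie in $F$. Hence $h(u')-h(u)\le h_F(u'-u)$ for all $u,u'$, which proves the claim.

(e) Write $h=\lim x_k\cdot h_B$. The Legendre transform $f_k$ of $x_k\cdot h_B$ is affine on $B$ and infinite elsewhere. By Wijsman's theorem [RW, Theorem 11.34], $f_k$ epi-converges to $h^*$. So if $h^*(b)<\infty$, there are $b_k\to b$ in $B$ with $f_k(b_k)$ bounded.

Choose an extreme point $c_k$ of the slice $B\cap(b_k+L(h)^\perp)$ that minimizes $f_k$ on the slice. The face of $B$ having $c_k$ in its relative interior contains no segment parallel to $L(h)^\perp$. Therefore $c_k\in B^{(r(h))}$.

Since $f_k(c_k)\le f_k(b_k)$, epi-convergence shows that every limit point $c$ of $(c_k)$ satisfies $h^*(c)<\infty$. Then $c-b\in L(h)\cap L(h)^\perp$, so $c_k\to b$. ∎

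**Lemma 2.2.** The map $m$ is continuous and onto, and $m^{-1}(\operatorname{int}B)=V\cdot h_B$. If $h_C\in X_B$, then $m$ maps the orbit $V\cdot h_C$ homeomorphically onto $\operatorname{relint}C$.

*Proof.* Integration by parts gives $m(h)=\int u\,h(u)\,d\gamma(u)$. So $m$ is continuous by dominated convergence.

We prove the last assertion for any compact convex $C$. Translating $C$ translates the values of $m$, so we may assume that its affine hull is a linear space $L$. For $x\in L$ put
$$H(x)=\int h_C(x+u)\,d\gamma(u).$$
This function is smooth and convex, $H-h_C$ is bounded, and $\nabla H(x)=m(x\cdot h_C)\in C$.

Suppose $H$ is affine on a segment $[x,x+v]$ with $0\ne v\in L$. Since $\gamma$ has positive density, $h_C$ is then affine on every translate of this segment, and hence on $\mathbb Rv$. This gives $h_C(v)+h_C(-v)=0$, which is impossible for $0\ne v\in L$. So $H$ is strictly convex and $\nabla H$ is injective.

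By invariance of domain, $\nabla H$ is a homeomorphism onto an open subset of $L$ contained in $C$. If $b\in\operatorname{relint}C$, then $H-\langle b,\cdot\rangle$ tends to infinity on $L$, so it has a critical point. The image of $\nabla H$ is therefore $\operatorname{relint}C$. Since $L\to V\cdot h_C$ is a continuous bijection, the last assertion follows.

By Lemma 2.1(c), $h_F\in X_B$ for every face $F$ of $B$, so $m$ is onto. By Lemma 2.1(d), $m$ sends every point outside $V\cdot h_B$ into $\partial B$. ∎

## 3. Proof of Theorem A

We use the following result of Muhly–Renault [MR] and Renault–Sundar [RS], stated up to a reflection of $\mathbb R^n$.

> Let $P\subset\mathbb R^n$ be a proper cone. Let $\Omega$ be the weak\* closure of $\{1_{P-a}:a\in P\}$ in $L^\infty(\mathbb R^n)$, and let $\mathcal Y$ be the union of its translates, with the inductive limit topology. Then $\mathcal W(P)$ is the C\*-algebra of the reduction of $\mathcal Y\rtimes\mathbb R^n$ to $\Omega$. This reduction is equivalent to $\mathcal Y\rtimes\mathbb R^n$, so $\mathcal W(P)$ is Morita equivalent to $C_0(\mathcal Y)\rtimes\mathbb R^n$.

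The equivalence matches the ideals attached to open invariant sets. It also shows that $\mathcal W(P)$ satisfies the UCT [Bl, §§22–23].

For a nonempty compact space $S$, define the open cone
$$cS=\bigl(S\times[-\infty,\infty)\bigr)\big/\bigl(S\times\{-\infty\}\bigr).$$
Its one-point compactification is the suspension of $S$, so $K^j(cS)\cong\widetilde K^{j-1}(S)$.

Take $P=P_B$. Send $(h,c)\in X_B\times[-\infty,\infty]$ to the indicator function of $\{(u,\tau):\tau\ge h(u)+c\}$. This map is weak\* continuous by dominated convergence. It collapses the two ends to the constants $1$ and $0$ and makes no other identifications. Hence it embeds the suspension of $X_B$ in $L^\infty$.

The set $P-(x,\tau)$ corresponds to $(x\cdot h_B,\ h_B(x)-\tau)$. Therefore $\Omega=\{c\le0\}$ and $\mathcal Y=cX_B$. The Connes–Thom isomorphism [Co], applied $d+1$ times, gives
$$K_i(\mathcal W(P))\cong K^{i+d+1}(cX_B)\cong\widetilde K^{i+d}(X_B).$$
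In the same way, each nonempty closed invariant set $S\subset X_B$ gives a quotient $\mathcal W_S$ of $\mathcal W(P)$ with
$$K_i(\mathcal W_S)\cong\widetilde K^{i+d}(S),\tag{3}$$
naturally in $S$.

The ideal $\mathcal K$ corresponds to the open orbit $U=(V\cdot h_B)\times\mathbb R$, over which the reduced groupoid is the pair groupoid of $P$. The map $m$ induces a proper map $cX_B\to cB$. By Lemma 2.2, $U$ is the preimage of $\operatorname{int}B\times\mathbb R$ and is mapped homeomorphically onto it.

So the inclusion $C_0(U)\to C_0(cX_B)$ factors through $C_0(cB)$, whose K-theory is zero. By naturality of the Connes–Thom isomorphism, $K_0(\mathcal K)\to K_0(\mathcal W(P))$ is zero. The six-term sequence now gives the stated exact sequence. ∎

## 4. Proof of Theorem B

**Lemma 4.1.** Suppose $B^{(j)}$ is closed for all $j<k$.

(a) Let $G\subset C\subset B$ be compact convex sets with $\dim C\le k$. If $h_G\in X_B$ and $G$ meets $\operatorname{relint}C$, then $G=C$.

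(b) Every $h\in X_B$ with $r(h)\le k$ lies in the orbit of $h_{C(h)}$.

*Proof.* (a) Suppose $G\ne C$. We claim that some face $G'$ of $G$, of dimension $j<\dim C$, meets $\operatorname{relint}C$. If $\dim G<\dim C$, take $G'=G$. Otherwise the connected set $\operatorname{relint}C$ meets both $G$ and its complement, so it meets the relative boundary of $G$. This proves the claim.

By Lemma 2.1(c) and (e), $G'\subset B^{(j)}$. But a face of $B$ that meets $\operatorname{relint}C$ contains $C$, so it has dimension greater than $j$. This is a contradiction.

(b) Pick $b\in\operatorname{relint}C(h)$ and $x\in\partial h^*(b)$. Then $b\in\partial h(x)\subset C(h)$. By (a) and Lemma 2.1(c), $\partial h(x)=C(h)$. Hence $h^*=\langle x,\cdot\rangle-h(x)$ on $C(h)$, which means that $h=(-x)\cdot h_{C(h)}$. ∎

*Proof of Theorem B.*

**1⇒2.** By Lemma 4.1(b), $h$ is a translate of $h_{C(h)}$, and so $h_{C(h)}\in X_B$. The set $C(h)$ meets the relative interior of the smallest face $F$ containing it. By Lemma 4.1(a), $C(h)=F$.

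**2⇒3.** By Lemma 2.1(b), the parts are the orbits $V\cdot h_F$. The relative interiors of the faces partition $B$. By Lemma 2.2, $m$ is therefore a continuous bijection of compact spaces with the stated property.

**3⇒4** is immediate.

**4⇒1.** Let $\psi$ be such a homeomorphism. Assume inductively that $B^{(j)}$ is closed for $j<k$; for $k=0$ this is vacuous.

If $r(h)\le k$, then Lemmas 2.1(b) and 4.1(b) show that the part of $h$ is $V\cdot h_{C(h)}$. By Lemma 2.2 it is homeomorphic to $\mathbb R^{r(h)}$. If $r(h)>k$, the part of $h$ contains an injective continuous image of $\mathbb R^{r(h)}$, by Lemma 2.1(a) and (b).

Invariance of domain now gives $\psi(\{r\le k\})=B^{(k)}$. This set is closed by Lemma 2.1(a).

The last assertion follows from Theorem A and the UCT. ∎

## 5. Norms with prescribed faces at infinity

### 5.1. The model faces

Put $I=[-1,1]$. Let $Q\subset C(I)$ be the set of strictly concave functions
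$$q(s)=\sqrt{1-s^2}+p(s),\qquad p\in C^1(I),\quad p(0)=p'(0)=0 .$$
It is convex, and we give it the supremum norm.

Let $D$ be the closed disc obtained by adding a semicircle of directions at infinity to the half-plane $\{(a,\lambda):\lambda\ge0\}$. Define $\Phi:Q\times D\to C(\mathbb R)$ as follows. At a finite point, set
$$\Phi(q,a,\lambda)(\xi)=\max_{s\in I}\bigl((a+\xi)s+\lambda q(s)\bigr)-\max_{s\in I}\bigl(as+\lambda q(s)\bigr).$$
At the direction $(\alpha,\mu)$, let $\Phi$ be the linear function $\xi\mapsto s_*\xi$, where $s_*$ is the unique maximizer of $\alpha s+\mu q(s)$. Finally put
$$\Gamma=\{\xi\mapsto|\xi+a|-|a|:a\in\mathbb R\}\ \cup\ \{\xi\mapsto s\xi:s\in I\}.$$

**Lemma 5.1.** The map $\Phi$ is continuous. For each $q$ it maps $\{q\}\times\partial D$ homeomorphically onto $\Gamma$. On $Q\times\operatorname{int}D$ it is injective, with image disjoint from $\Gamma$.

*Proof.* Continuity at finite points is clear. Suppose $q_k\to q$ and $(a_k,\lambda_k)$ tends to the direction $(\alpha,\mu)$. The subgradients of $\Phi(q_k,a_k,\lambda_k)$ at $\xi$ are the maximizers of $(a_k+\xi)s+\lambda_kq_k(s)$. After division by $|(a_k,\lambda_k)|$, these functions converge uniformly to $\alpha s+\mu q(s)$. So their maximizers converge to $s_*$, uniformly for bounded $\xi$. The same argument treats sequences of directions. Thus $\Phi$ is continuous.

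The derivative $q'$ is a decreasing bijection $(-1,1)\to\mathbb R$. Hence $(\alpha,\mu)\mapsto s_*$ is a bijection from the closed semicircle onto $I$. Also $\Phi(q,a,0)(\xi)=|\xi+a|-|a|$. So $\Phi(q,\cdot):\partial D\to\Gamma$ is a continuous bijection, and therefore a homeomorphism.

The Legendre transform of $\Phi(q,a,\lambda)$ is $-as-\lambda q(s)+\text{const}$ on $I$, and is infinite elsewhere. In particular $\Phi(q,a,\lambda)$ is not linear.

Suppose $\Phi(q_1,a_1,\lambda_1)=\Phi(q_2,a_2,\lambda_2)$. Then $(a_1-a_2)s+\lambda_1q_1(s)-\lambda_2q_2(s)$ is constant. Since $\sqrt{1-s^2}$ is not $C^1$ on $I$, we get $\lambda_1=\lambda_2$. Differentiating at $0$ gives $a_1=a_2$, and evaluating at $0$ shows that the constant is zero. If $\lambda_1>0$, it follows that $q_1=q_2$. ∎

Thus each $q\in Q$ gives a disc, and any two of these discs meet exactly in the circle $\Gamma$.

### 5.2. The norms

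Let $T\subset Q$ be nonempty and compact. Call a family $q_t\in Q$, $t\in I\setminus\{0\}$, *admissible for $T$* if:

- the map $t\mapsto q_t\in C(I)$ is $C^2$, and $\|q_t\|$, $\|t\dot q_t\|$ and $\|t^2\ddot q_t\|$ are bounded;
- $\operatorname{dist}(q_t,T)\to0$ as $t\to0$;
- every element of $T$ is the limit of some sequence $q_{t_k}$ with $t_k\to0$.

Put $w(t,s)=t^2q_t(s)$ and $w(0,s)=0$. Then $w$ and $\partial_tw$ are continuous on $I^2$ and vanish at $t=0$. Also $\partial_t^2w$ is bounded for $t\ne0$. Let
$$M=\sup|w|+\sup|\partial_tw|+\sup|\partial_t^2w| .$$

Fix $\kappa\in\{0,1\}$ and $A\ge M+5\kappa$. Write $\zeta_-=\max(-\zeta,0)$. For $u=(\xi,\eta,\zeta)\neq0$ define
$$N_s(u)=A|u|+s\xi+|u|\,w\!\left(\frac{\eta}{|u|},s\right)+\kappa\frac{\zeta_-^2}{|u|}\sqrt{1-s^2},$$
and put $N_s(0)=0$ and $N=\max_{s\in I}N_s$.

When $\kappa=0$ we also assume that $q_{-t}(-s)=q_t(s)$. Then $N_{-s}(-u)=N_s(u)$, so $N$ is even.

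**Lemma 5.2.** The function $N$ is the support function of a convex body $B$ with $0$ in its interior. Moreover,
$$\partial N(e_3)=E:=I\times\{0\}\times\{A\}.$$
The function $N$ is differentiable at every other unit vector, except at $-e_3$ when $\kappa=0$.

*Proof.* A continuous positively homogeneous function is convex if its restriction $\varphi$ to each unit-speed great circle satisfies $\varphi''+\varphi\ge0$ as a distribution. This is the planar criterion for support functions, applied in every two-dimensional subspace.

Along such a circle, each coordinate and its first two derivatives are bounded by $1$. The restriction of $N_s$ has Lipschitz derivative. Its four terms contribute to $\varphi''+\varphi$ at least $A$, $0$, $-M$ and $-5\kappa$, respectively. So every $N_s$ is convex, and hence so is $N$. Since $N(u)\ge N_0(u)\ge A|u|$, the first assertion follows.

The gradient $\nabla N_s(u)$ is jointly continuous in $(s,u)$ for $u\ne0$. By the subdifferential formula for a maximum [RW, Theorem 10.31], $\partial N(u)$ is the convex hull of the vectors $\nabla N_s(u)$ over the maximizing $s$.

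Unless $\xi=\eta=\kappa\zeta_-=0$, the function $s\mapsto N_s(u)$ is strictly concave or is affine and nonconstant. It then has a unique maximizer. At $e_3$ every $s$ is a maximizer, and $\nabla N_s(e_3)=(s,0,A)$. ∎

### 5.3. Their horofunctions

Put $Y=\Phi(T\times D)$. We identify $g\in Y$ with the function $u\mapsto g(\xi)+A\zeta$ on $\mathbb R^3$.

**Proposition 5.3.** We have $m^{-1}(E)=Y$. If $\kappa=0$, then $m^{-1}(-E)$ is the mirror image $Y^-=\{h(-\,\cdot):h\in Y\}$. Over every remaining point $b\in\partial B$, the fibre of $m$ consists of the single function $\langle b,\cdot\rangle$.

*Proof.* Let $x_k=(a_k,\eta_k,\zeta_k)$ satisfy $|x_k|\to\infty$ and $x_k/|x_k|\to e_3$. Put
$$t_k=\eta_k/|x_k|,\qquad\lambda_k=|x_k|t_k^2 .$$
If $t_k=0$, let $q_{t_k}$ denote any element of $T$. For large $k$,
$$N_s(x_k)=A|x_k|+a_ks+\lambda_kq_{t_k}(s).$$

The gradient of $N_s$ is homogeneous of degree zero and jointly continuous, and $\partial_\xi N_s(e_3)=s$. Therefore
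$$N_s(x_k+\xi e_1)=N_s(x_k)+s\xi+o(1),$$
uniformly for $s\in I$ and bounded $\xi$. Taking maxima over $s$ gives
$$(x_k\cdot N)(\xi e_1)=\Phi(q_{t_k},a_k,\lambda_k)(\xi)+o(1).\tag{4}$$

By Lemma 2.1(d), any limit of $x_k\cdot N$ has all its subgradients in $E$. So it has the form $g(\xi)+A\zeta$. After passing to a subsequence, $q_{t_k}$ converges to an element of $T$ and $(a_k,\lambda_k)$ converges in $D$. By (4) and Lemma 5.1, $g\in Y$.

Conversely, let $q\in T$, $a\in\mathbb R$ and $\lambda>0$. Choose nonzero $t_k\to0$ with $q_{t_k}\to q$. For large $k$, put $R_k=\lambda/t_k^2$ and
$$x_k=\Bigl(a,\ R_kt_k,\ \sqrt{R_k^2-a^2-R_k^2t_k^2}\Bigr).$$
Then $x_k/|x_k|\to e_3$, $a_k=a$ and $\lambda_k=\lambda$. By (4), $\Phi(q,a,\lambda)\in X_B$. Taking closures gives $Y\subset X_B$. Clearly $m(Y)\subset E$.

When $\kappa=0$, the direction $-e_3$ is handled by symmetry. For every other limiting direction, Lemmas 2.1(d) and 5.2 show that the limit is a linear function $\langle b,\cdot\rangle$ with $b\in\partial B$. Its image under $m$ is $b$. If $b\in E$, this function already belongs to $\Gamma\subset Y$; likewise for $-E$ when $\kappa=0$.

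This lists all points of $X_B$ outside $V\cdot N$. Since $m$ is onto, the proposition follows. ∎

## 6. Corner cycles

The coboundary map in the next proof plays the role of the conormal differential of [CL]. It sends the common corner $\Gamma$ to the sum of all the adjacent faces.

**Proposition 6.1.** We have $\widetilde{\mathsf H}^j(Y)\cong\widetilde{\mathsf H}^{j-2}(T)$.

*Proof.* By Lemma 5.1, the map
$$\Phi:(T\times D,\,T\times\partial D)\to(Y,\Gamma)$$
is a relative homeomorphism. Hence $\mathsf H^j(Y,\Gamma)\cong\mathsf H^{j-2}(T)$.

Fix $q_*\in T$. Since $Q$ is convex, the maps
$$(q,z)\mapsto\Phi\bigl((1-\theta)q+\theta q_*,\,z\bigr),\qquad0\le\theta\le1,$$
form a homotopy of maps $T\times\partial D\to\Gamma$. It ends at the projection to $\partial D$ followed by a homeomorphism.

By naturality, the coboundary $\widetilde{\mathsf H}^{j-1}(\Gamma)\to\mathsf H^j(Y,\Gamma)$ is therefore identified with
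$$\widetilde{\mathsf H}^{j-1}(\partial D)\cong\mathsf H^j(D,\partial D)\longrightarrow\mathsf H^j(T\times D,\,T\times\partial D).$$
This is the pullback $\mathsf H^{j-2}(\mathrm{pt})\to\mathsf H^{j-2}(T)$, which is split injective for every $j$. So the long exact sequence of $(Y,\Gamma)$ breaks into short exact sequences
$$0\to\mathsf H^{j-2}(\mathrm{pt})\to\mathsf H^{j-2}(T)\to\widetilde{\mathsf H}^j(Y)\to0.\tag{5}$$
∎

**Proposition 6.2.** If $\kappa=1$, restriction gives $\widetilde{\mathsf H}^*(X_B)\cong\widetilde{\mathsf H}^*(Y)$. If $\kappa=0$, it gives $\widetilde{\mathsf H}^*(X_B)\cong\widetilde{\mathsf H}^*(Y)\oplus\widetilde{\mathsf H}^*(Y^-)$.

*Proof.* Let $\kappa=1$. By Lemma 2.2 and Proposition 5.3, $m:(X_B,Y)\to(B,E)$ is a relative homeomorphism. Both $B$ and $E$ are contractible, so $\mathsf H^*(X_B,Y)=0$.

Let $\kappa=0$. The arc $J=\partial B\cap\{\xi=0,\ \eta\ge0\}$ joins the midpoints of $E$ and $-E$, and meets these segments nowhere else. So $E'=E\cup J\cup(-E)$ is contractible. As before, $\mathsf H^*(X_B,m^{-1}(E'))=0$.

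By Proposition 5.3,
$$m^{-1}(E')=Y\cup\{\langle b,\cdot\rangle:b\in J\}\cup Y^- .$$
Collapsing the middle arc does not change reduced cohomology, and it produces $Y\vee Y^-$. ∎

### Proof of Theorem C

*Part 1.* Put $q_\pm(s)=\sqrt{1-s^2}\pm s^3/6$. On $(-1,1)$ we have
$$q_\pm''(s)=-(1-s^2)^{-3/2}\pm s<0,$$
so $q_\pm\in Q$.

Take $T=\{q_+,q_-\}$, $q_t=q_{\operatorname{sign}t}$ and $\kappa=0$. This family is admissible and satisfies $q_{-t}(-s)=q_t(s)$. Since $\|q_\pm\|\le7/6$, we have $M\le35/6$. We may therefore take $A=6$, and then $N$ is the function (1).

By Propositions 6.1 and 6.2, $X_B$ has the cohomology groups and K-groups of $S^2\vee S^2$. Theorem A with $d=3$ gives the K-groups of $\mathcal W(P_B)$.

*Part 2.* Embed $T$ in the Hilbert cube $[0,1]^{\mathbb N}$. Embed the cube in $Q$ by
$$(z_j)\longmapsto\sqrt{1-s^2}-\sum_{j\ge1}2^{-j}z_js^{2j}.$$
Thus $T$ becomes a compact set of even functions in $Q$.

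Since $T$ is compact and connected, it contains a sequence $(f_n)_{n\ge0}$ with $\|f_{n+1}-f_n\|\to0$ and with every tail dense. To obtain one, concatenate, for $j=1,2,\dots$, finite $1/j$-dense chains with steps smaller than $1/j$.

Choose a smooth $\rho\ge0$ supported in $(-1,1)$ with $\sum_{n\in\mathbb Z}\rho(\tau-n)=1$ for all $\tau$. Put
$$q_t=\sum_{n\ge0}\rho\bigl(\log(1/|t|)-n\bigr)f_n .$$
Each $q_t$ is a convex combination of two consecutive $f_n$, and $q_{e^{-n}}=f_n$. The derivative bounds follow from the chain rule. So the family is admissible for $T$. It is even in both $s$ and $t$.

Take $\kappa=1$ to obtain $B$, and $\kappa=0$ to obtain $B'$. Propositions 6.1 and 6.2 give the stated groups for $d=3$. By Lemma 5.1, $q\mapsto\Phi(q,0,1)$ embeds $T$ in each compactification.

For $d>3$, take products with $I^{d-3}$. Since $h_{B_1\times B_2}(u_1,u_2)=h_{B_1}(u_1)+h_{B_2}(u_2)$, we have $X_{B_1\times B_2}\cong X_{B_1}\times X_{B_2}$. The extra factor is a cube by Theorem B. ∎

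### Proof of Theorem D

Every pair of countable abelian groups is the K-theory of a separable commutative C\*-algebra [Bl, §23.10]. Put $d=n-1$, and choose a second countable locally compact space $S$ with $K^{i+d}(S)\cong G_i$.

The one-point compactification $T$ of $S\times\mathbb R^2$ is connected and metrizable, and $\widetilde K^*(T)\cong K^*(S)$. Take $B\subset\mathbb R^d$ as in Theorem C(2). By Theorem A,
$$K_i(\mathcal W(P_B))\cong\widetilde K^{i+d}(T)\cong G_i .$$
The KK-equivalence statement follows from the UCT.

For $n=2,3$, every $B^{(k)}$ is closed, so Theorem B applies. The case $n=1$ is classical. ∎

### The classes as corner cycles of indices

We finish by expressing the new classes in the form used in [CL]. Take the norm (1), and let $\mathcal J$ be the kernel of $\mathcal W_Y\to\mathcal W_\Gamma$.

The corresponding subset of $\mathcal Y$ consists of the epigraphs of the functions
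$$\max_{s\in I}\bigl((a+\xi)s+\lambda q_\pm(s)\bigr)+A\zeta+c,\qquad a,c\in\mathbb R,\quad\lambda>0 .$$
The group $\mathbb R^4$ fixes the sign and $\lambda$. It acts transitively by translations on $(a,c)$, with a fixed two-dimensional stabilizer. So $\mathcal J$ is Morita equivalent to $C_0(\mathbb R^3)\oplus C_0(\mathbb R^3)$.

By (3), $K_1(\mathcal W_\Gamma)=0$. The image in $K_1(\mathcal W_Y)$ of any class in $K_1(\mathcal W(P_B))$ therefore lifts to $K_1(\mathcal J)$. Bott periodicity turns a lift into two suspended indices $n_+,n_-\in\mathbb Z$, one for each face. By (5), changing the lift adds the same integer to both.

Thus $n_+-n_-$ is well defined, and there is a second such integer for $Y^-$. By Proposition 6.2, these two corner indices give the isomorphism $K_1(\mathcal W(P_B))\cong\mathbb Z^2$. By Theorem A,
$$K_1(\mathcal W(P_B)/\mathcal K)\cong\mathbb Z^3 .$$
On this semialgebraic cone in $\mathbb R^4$, the Fredholm index therefore does not classify Fredholm Wiener–Hopf systems up to stable homotopy. On every cone covered by Theorem B, it does.

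## References

[A] A. Alldridge, *Convex polytopes and the index of Wiener–Hopf operators*, J. Operator Theory 65 (2011), 145–155.

[AJ] A. Alldridge, T. R. Johansen, *An index theorem for Wiener–Hopf operators*, Adv. Math. 218 (2008), 163–201.

[Bl] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.

[CCL] C.-H. Chu, M. Cueto-Avellaneda, B. Lemmens, *Horofunctions and metric compactification of noncompact Hermitian symmetric spaces*, arXiv:2209.06943.

[CKS] C. Ciobotaru, L. Kramer, P. Schwer, *Polyhedral compactifications, I*, Adv. Geom. 23 (2023), 413–436.

[CL] P. Carrillo Rouse, J.-M. Lescure, *Fredholm anomalies on manifolds with corners of low codimensions and conormal corner cycles*, arXiv preprint, January 2025.

[Co] A. Connes, *An analogue of the Thom isomorphism for crossed products of a C\*-algebra by an action of ℝ*, Adv. Math. 39 (1981), 31–55.

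[JS] L. Ji, A.-S. Schilling, *Polyhedral horofunction compactification as a polyhedral ball*, arXiv:1607.00564.

[KL] M. Kapovich, B. Leeb, *Finsler bordifications of symmetric and certain locally symmetric spaces*, Geom. Topol. 22 (2018); arXiv:1505.03593.

[LP] B. Lemmens, K. Power, *Horofunction compactifications and duality*, arXiv:2107.02710.

[MR] P. S. Muhly, J. N. Renault, *C\*-algebras of multivariable Wiener–Hopf operators*, Trans. Amer. Math. Soc. 274 (1982), 1–44.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[RS] J. Renault, S. Sundar, *Groupoids associated to Ore semigroup actions*, J. Operator Theory 73 (2015), 491–514.

[RW] R. T. Rockafellar, R. J.-B. Wets, *Variational Analysis*, Springer, 1998.

[Sc] A.-S. Schilling, *The horofunction compactification of finite-dimensional normed vector spaces and of symmetric spaces*, PhD thesis, Universität Heidelberg.

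[Su] S. Sundar, *On the Wiener–Hopf compactification of a symmetric cone*, arXiv:1606.03210.

[SV] T. Schick, M. Velásquez, *Conormal homology of manifolds with corners*; summarized in the introduction of [CL].

[W] C. Walsh, *The horofunction boundary of finite-dimensional normed spaces*, Math. Proc. Cambridge Philos. Soc. 142 (2007); arXiv:math/0510105.
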